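\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\renewcommand{\qedsymbol}{$\sharp$}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathcal X}
\newcommand{\re}{\operatorname{Re}}

\title{Existence and Non-existence of Pathwise Random Periodic Solutions of Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we examine the theorem of Feng, Zhao and Zhou that a periodic semilinear equation with hyperbolic linear part, bounded nonlinearity with bounded Jacobian, and additive noise has a random periodic solution. The theorem cannot be proved at full strength, because it is false. We give explicit smooth counterexamples in every dimension $d\geq 2$. We then prove a corrected theorem by a short pathwise argument, under weaker hypotheses and without Malliavin calculus. On Wiener space, the periodicity identity can be achieved with probability $1-\varepsilon$ for every $\varepsilon>0$. It holds exactly on an extension of Wiener space, and on Wiener space itself if $d=1$ or the Lipschitz constant is small. Stationary solutions and unbounded nonlinearities are also treated.
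\end{abstract}

\section{Introduction}

Many systems in the sciences are driven by a periodic force and by noise at the same time. A trajectory of such a system cannot be expected to close up. In the theory of random dynamical systems \cite{ar}, one asks instead that advancing time by one period should have the same effect as shifting the noise. Solutions of this kind were introduced for cocycles by Zhao and Zheng \cite{zz}, and for semi-flows by Feng, Zhao and Zhou \cite{fzz}. The latter paper concerns the following equation in $\R^d$:
\begin{equation}\label{sde}
du(t)=-Au(t)\,dt+F(t,u(t))\,dt+B_0(t)\,dW(t),\qquad u(s)=x.
\end{equation}
The matrix $A$ is hyperbolic, that is, it has no eigenvalue on the imaginary axis, and $B_0$ is a bounded measurable function with values in the $d\times M$ matrices. The noise is $W(t,\omega)=\omega(t)$ on the two-sided Wiener space $(\Omega,\mathcal F,P)$, with shift $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. When the solution is unique we write it as $u(t,s,x,\omega)$. We always assume:

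\medskip\noindent
{\bf Condition (P)} {\it The map $F$ is continuous, and $F$ and $B_0$ have a common period $\tau>0$ in $t$.}

\begin{defi}[\cite{fzz}]
A measurable map $Y:\R\times\Omega\to\R^d$ is a random periodic solution of period $\tau$ if, for all $t$ and $\omega$, we have $u(t+\tau,t,Y(t,\omega),\omega)=Y(t+\tau,\omega)$ and
\begin{equation}\label{per}
Y(t+\tau,\omega)=Y(t,\theta_\tau\omega).
\end{equation}
\end{defi}

The main theorem of \cite{fzz} (Theorem 2.4; we use the numbering of the arXiv version) assumes that $F$ and $\nabla_uF$ are bounded and that $B_0$ is $\frac12$-H\"older. It asserts that the forward-backward integral equation \eqref{ie} below has a measurable solution satisfying \eqref{per}, and hence that \eqref{sde} has a random periodic solution. The proof combines Schauder's theorem with a compactness criterion in Wiener-Sobolev spaces. The method was later applied to partial differential equations \cite{fz1} and to multiplicative noise \cite{fwz}. We do not examine those results here.

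\emph{We do not prove this theorem as stated, since it is false.} Section 3 gives an equation in $\R^2$ that satisfies all its hypotheses and has no random periodic solution of period $\tau$, even if one allows anticipating solutions and exceptional null sets. It also gives an autonomous equation in $\R^3$ with no random periodic solution of any period, and it identifies a step at which the published argument fails. Section 2 proves what can be retained. We solve the integral equation one path at a time, and then ask how a solution can be chosen compatibly with the shift. Measurability, which is regarded in \cite{fwz} as the obstacle to a pathwise approach, follows from a selection theorem. The real obstacle is \eqref{per}. Section 4 treats unbounded $F$.

The closest earlier work on the negative side is that of Ochs and Oseledets \cite{oo}, who used group-valued cocycles to show that topological fixed point theorems fail for random dynamical systems. The idea of excluding interior points by a non-compact group action, and boundary points by a separate obstruction, should be credited to them. Our examples realise it inside the class \eqref{sde}. The obstruction on the circle in our second example is akin to the one in Tsirelson's equation \cite{yy}. We know of no earlier counterexample to the theorem of \cite{fzz}.

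The ingredients on the positive side are classical. Enlarging the probability space after Krylov--Bogolyubov averaging is a known device for stochastic recursions \cite{ak}, and Feng and Zhao \cite{fz2} obtain random periodic paths on an enlarged space from periodic measures. The approximate solution uses the tower idea of Kakutani and Rokhlin. Extremal solutions are standard for order-preserving systems \cite{ac}, and the contraction case for stationary solutions is in Mohammed, Zhang and Zhao \cite{mzz}. For existence under dissipativity assumptions, see \cite{uz}.

\section{Forward-Backward Integral Equations and the Existence of Random Periodic Solutions}

Let $T_t=e^{-At}$. Let $P^+$ and $P^-$ be the spectral projections of $A$ for the eigenvalues with positive and negative real part. Put
\[
G(t)=T_tP^+\quad(t\geq0),\qquad G(t)=-T_tP^-\quad(t<0),\qquad \kappa=\int_\R|G(t)|\,dt .
\]
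The kernel $G$ decays exponentially, so $\kappa<\infty$. The integral equation of \cite{fzz} is
\begin{equation}\label{ie}
Y(t)=\int_\R G(t-s)F(s,Y(s))\,ds+Y_1(t),\qquad Y_1(t):=\int_\R G(t-s)B_0(s)\,dW(s).
\end{equation}

Let $\X=C(\R,\R^d)$, with the topology of locally uniform convergence and the shifts $\sigma_tg=g(t+\cdot)$. Since $Y_1(t)=T_t\big(Y_1(0)+\int_0^tT_{-s}B_0(s)\,dW(s)\big)$, we may regard $Y_1$ as a random element of $\X$. A change of variables gives, almost surely,
\begin{equation}\label{y1}
Y_1(\theta_\tau\omega)=\sigma_\tau Y_1(\omega).
\end{equation}
We set $Y_1=0$ on all the $\theta_{n\tau}$-translates, $n\in\mathbb Z$, of the exceptional null set, so that \eqref{y1} holds for every $\omega$. The solutions of \eqref{sde} are the functions $u=g+z$, where $g=Y_1(\omega)$ and
\begin{equation}\label{ode}
\dot z(t)=-Az(t)+F(t,z(t)+g(t)).
\end{equation}

\begin{lem}\label{green}
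If $z$ is a bounded solution of \eqref{ode} on $\R$, then
\begin{equation}\label{fix}
z(t)=\int_\R G(t-s)F(s,z(s)+g(s))\,ds,
\end{equation}
the integral being improper if $F$ is unbounded. So for $g=Y_1(\omega)$, the function $g+z$ solves both \eqref{sde} and \eqref{ie}.
\end{lem}

\begin{proof}
We have $z(t)=T_{t-r}z(r)+\int_r^tT_{t-s}F(s,z(s)+g(s))\,ds$ for every $r$. Apply $P^+$ and let $r\to-\infty$. Apply $P^-$ and let $r\to+\infty$. Add the results.
\end{proof}

Besides the theorems of Arzel\`a--Ascoli and Prokhorov, and the ergodicity of $\theta_T$ for each $T>0$, this section uses two standard facts.
\begin{itemize}
\item (Schauder--Tychonoff) A continuous self-map of a non-empty compact convex subset of a Hausdorff locally convex space has a fixed point.
\item (Kuratowski--Ryll-Nardzewski \cite{krn}) Let $S$ assign a non-empty closed subset of a Polish space to each point of a measurable space. If $\{g:S(g)\cap U\neq\emptyset\}$ is measurable for every open $U$, then there is a measurable $\zeta$ with $\zeta(g)\in S(g)$ for all $g$.
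\end{itemize}
The corrected theorem follows. Parts (i) and (ii) need neither a Jacobian of $F$ nor continuity of $B_0$.

\begin{thm}\label{main}
Assume Condition (P), and let $F$ be bounded.
\begin{enumerate}
\item[(i)] For every $\varepsilon\in(0,1)$, equation \eqref{ie} has a measurable solution $Y:\R\times\Omega\to\R^d$ such that, with probability at least $1-\varepsilon$, \eqref{per} holds for all $t$.
\item[(ii)] There are a probability space $(\hat\Omega,\hat{\mathcal F},\hat P)$, an invertible measure-preserving map $\Theta$ of it, and a measure-preserving map $\Pi:\hat\Omega\to\Omega$ with $\Pi\circ\Theta=\theta_\tau\circ\Pi$, such that \eqref{ie}, driven by $W\circ\Pi$, has a measurable solution with
\[
Y(t+\tau,\hat\omega)=Y(t,\Theta\hat\omega)\quad\text{for all }t\text{ and }\hat\omega .
\]
\item[(iii)] If $d=1$, or if $F$ is $L$-Lipschitz in $u$ with $\kappa L<1$, then \eqref{ie} has a measurable solution on $\Omega$ that satisfies \eqref{per} for all $t$ and $\omega$.
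\end{enumerate}
\end{thm}

\begin{proof}
{\it Step 1: a solution for each path.} Put $R=\kappa\|F\|_\infty$ and fix $g\in\X$. The functions bounded by $R$ with Lipschitz constant at most $|A|R+\|F\|_\infty$ form a compact convex set $\mathcal K\subset\X$. Denote the right side of \eqref{fix} by $\mathcal Mz$. Then
\[
|\mathcal Mz|\leq R,\qquad (\mathcal Mz)'=-A\,\mathcal Mz+F(\cdot,z+g),
\]
so $\mathcal M$ maps $\mathcal K$ into itself. It is continuous by dominated convergence. It therefore has a fixed point, which solves \eqref{ode}.

\smallskip
{\it Step 2: a measurable choice.} Let $S(g)$ be the set of solutions of \eqref{ode} on $\R$ with $\sup|z|\leq R$, and put
\[
\Gamma=\{(g,z):z\in S(g)\},\qquad \X_R=\{g:S(g)\neq\emptyset\}.
\]
Step 1 says that $\X_R=\X$; Steps 2--4 make no other use of the boundedness of $F$. By Condition (P),
\begin{equation}\label{equi}
S(\sigma_\tau g)=\sigma_\tau S(g).
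\end{equation}
The integrated form of \eqref{ode} shows that $\Gamma$ is closed. If $g$ ranges over a compact set $K\subset\X$, then \eqref{ode} bounds $\dot z$ uniformly on each bounded interval. Hence
\begin{equation}\label{proper}
\Gamma\cap(K\times\X)\ \text{ is compact for every compact }K\subset\X .
\end{equation}
Taking for $K$ a convergent sequence with its limit, we see that $\{g:S(g)\cap D\neq\emptyset\}$ is closed for every closed $D\subset\X$. Open sets are countable unions of closed sets, so there is a Borel map $\zeta$ on the closed set $\X_R$ with $\zeta(g)\in S(g)$.

\smallskip
{\it Step 3: proof of (i).} Choose an event $E$ with $P(E)=\varepsilon$. Let $n(\omega)$ be the least $n\geq0$ with $\theta_{n\tau}\omega\in E$. It exists almost surely by ergodicity, and we put $n(\omega)=0$ otherwise. Define
\[
Z(\omega)=\sigma_{-n(\omega)\tau}\,\zeta\big(Y_1(\theta_{n(\omega)\tau}\omega)\big).
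\]
By \eqref{y1} and \eqref{equi}, $Z(\omega)\in S(Y_1(\omega))$, so $Y=Y_1+Z$ solves \eqref{ie}. For almost every $\omega\notin E$ we have $n(\theta_\tau\omega)=n(\omega)-1$. For these $\omega$ we get $Z(\theta_\tau\omega)=\sigma_\tau Z(\omega)$, which gives \eqref{per}.

\smallskip
{\it Step 4: proof of (ii).} The map $\Theta(\omega,g,z)=(\theta_\tau\omega,\sigma_\tau g,\sigma_\tau z)$ is a homeomorphism of the Polish space $\Omega\times\Gamma$. Let $\nu$ be the law of $(\omega,Y_1(\omega),\zeta(Y_1(\omega)))$, and put $\nu_n=\frac1n\sum_{j=0}^{n-1}\Theta^j_*\nu$. By \eqref{y1}, every $\nu_n$ has the same $(\omega,g)$-marginal as $\nu$. So $(\nu_n)$ is tight by \eqref{proper}. Let $\hat P$ be a weak limit point. It is $\Theta$-invariant, because $\Theta_*\nu_n-\nu_n$ has total variation at most $2/n$. It also has the same $(\omega,g)$-marginal, so the invariant set $\hat\Omega=\{g=Y_1(\omega)\}$ has full measure. Take $\Pi(\omega,g,z)=\omega$ and $Y(t,(\omega,g,z))=g(t)+z(t)$.

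\smallskip
{\it Step 5: proof of (iii).} It suffices to find a Borel selection $\zeta$ that commutes with $\sigma_\tau$, and to put $Y=Y_1+\zeta(Y_1)$.

If $\kappa L<1$, then \eqref{fix} gives $\sup|z_1-z_2|\leq\kappa L\sup|z_1-z_2|$ for $z_1,z_2\in S(g)$. So $S(g)$ is a single point, and \eqref{equi} applies.

If $d=1$, the maximum of two elements of $S(g)$ is again in $S(g)$, since their derivatives agree wherever their values do. So a maximiser of $\int e^{-|t|}z(t)\,dt$ over the compact set $S(g)$ is its greatest element. Take this as $\zeta(g)$. It commutes with $\sigma_\tau$ by \eqref{equi}. It is Borel because each set $\{g:\zeta(g)(t)\geq c\}$ is closed, by Step 2.
\end{proof}

\begin{rmk}
Suppose that $F$ and $B_0$ do not depend on $t$. Then \eqref{equi} holds for every shift, and \eqref{y1} holds almost surely for each shift. Averaging over all shifts $t\in[0,n]$ in Step 4 gives a stationary solution on an extension of $\Omega$. The selections in Step 5 commute with every shift, so they give stationary solutions on $\Omega$.
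\end{rmk}

\section{Equations without Random Periodic Solutions}

We now show that one cannot take $\varepsilon=0$ in Theorem \ref{main}(i), or dispense with the extension in (ii). In this section $F$ is Lipschitz in $u$. The value $\xi$ at time $0$ of a random periodic solution satisfies
\begin{equation}\label{xi}
u(\tau,0,\xi(\omega),\omega)=\xi(\theta_\tau\omega)\quad\text{a.s.}
\end{equation}
We shall rule out every random variable with this property, with no assumption of adaptedness or integrability.

Given such a $\xi$, let $Y(\cdot,\omega)$ be the solution of \eqref{sde} on $\R$ with $Y(0,\omega)=\xi(\omega)$. Almost surely, $Y(\cdot+\tau,\omega)$ and $Y(\cdot,\theta_\tau\omega)$ solve the same equation and agree at time $0$. So \eqref{per} holds almost surely for all $t$.

The contradiction will come from perturbing the noise on a bounded interval. The first lemma says that a solution satisfying \eqref{per} must forget the perturbation in both directions of time. Our equations are built so that it cannot.

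We use the Cameron--Martin theorem: if $k(t)=\int_0^t\dot k(s)\,ds$ with $\dot k\in L^2(\R)$, then the law of $\omega+k$ has a density $\rho\in L^2(P)$ with respect to $P$.

\begin{lem}\label{forget}
Let $\dot k\in L^2(\R)$ have compact support. For every random vector $\eta$ on $\Omega$,
\[
\eta(\theta_t(\omega+k))-\eta(\theta_t\omega)\to0\quad\text{in probability as }t\to\pm\infty .
\]
\end{lem}

\begin{proof}
Given $\delta>0$, choose $N$ and a random vector $\eta'$, depending only on $\omega|_{[-N,N]}$, with $P(|\eta-\eta'|>\delta)<\delta$. For large $|t|$ the function $k$ is constant on $[t-N,t+N]$, so $\eta'(\theta_t(\omega+k))=\eta'(\theta_t\omega)$. By the invariance of $P$ and the Cauchy--Schwarz inequality, the difference in the statement then exceeds $2\delta$ in norm with probability at most $\delta+\|\rho\|_2\sqrt\delta$.
\end{proof}

Both examples have $M=1$ and reduce to a system
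\begin{equation}\label{tri}
dy=-y\,dt+b(t)\,dW,\qquad \dot x=f(y,x),
\end{equation}
where $y\in\R$, the variable $x$ lies in $\R$ or $\R^2$, the functions $b$ and $f$ are smooth, and
\begin{equation}\label{inward}
\langle x,f(y,x)\rangle=0\ \text{ if }|x|=1,\qquad \langle x,f(y,x)\rangle<0\ \text{ if }|x|>1 .
\end{equation}

\begin{lem}\label{pert}
Let $T>0$. Suppose that a measurable process $(y,x)$ almost surely solves \eqref{tri} on $\R$ and satisfies $(y,x)(t+T,\omega)=(y,x)(t,\theta_T\omega)$ for all $t$.
\begin{enumerate}
\item[(a)] Either almost surely $|x(t)|=1$ for all $t$, or almost surely $|x(t)|<1$ for all $t$.
\item[(b)] Let $h$ be smooth, with compact support on which $b$ does not vanish. Then there is a process $\tilde x$, in the same case of (a) as $x$, that almost surely solves $\dot{\tilde x}=f(y+h,\tilde x)$ and satisfies, for every Borel function $H$,
\[
H(\tilde x(nT))-H(x(nT))\to0\quad\text{in probability as }n\to\pm\infty .
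\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The vector field is tangent to the unit sphere. By uniqueness, each trajectory stays inside it, on it, or outside it for all time. These three events are $\theta_T$-invariant up to null sets, so one of them has probability one. In the third case \eqref{inward} gives $|x(T)|<|x(0)|$ almost surely. This is impossible, since $\arctan|x(T)|$ and $\arctan|x(0)|$ have the same expectation.

(b) Let $\dot k=(\dot h+h)/b$ on the support of $h$, and $\dot k=0$ elsewhere. Put $(\tilde y,\tilde x)(t,\omega)=(y,x)(t,\omega+k)$. By the Cameron--Martin theorem, almost sure properties of $\omega$ also hold for $\omega+k$. Since $b$ is smooth, $\int b\,dW$ is defined pathwise by integration by parts, and so
\[
d\tilde y=-\tilde y\,dt+b\,dW+(\dot h+h)\,dt,\qquad \dot{\tilde x}=f(\tilde y,\tilde x).
\]
Hence $\tilde y-y-h=c(\omega)e^{-t}$. Lemma \ref{forget}, with $\eta=y(0)$ and $t=nT\to-\infty$, forces $c=0$ almost surely. The same lemma with $\eta=H(x(0))$ gives the last assertion.
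\end{proof}

Fix a smooth radial function $\chi$ with $\chi(x)=1$ for $|x|\leq1$, with $0\leq\chi(x)<1$ for $|x|>1$, and with $\chi(x)=0$ for $|x|\geq2$. Define also the smooth function
\[
\phi(x)=e^{-1/(1-|x|^2)}\quad(|x|<1),\qquad \phi(x)=0\quad(|x|\geq1).
\]

\begin{thm}\label{ex1}
Identify $\R^2$ with $\C$, write $e^{-it}u=y+ix$ with $y,x$ real, and put
\[
Au=(1-i)u,\qquad B_0(t)=e^{it}\cos t,\qquad F(t,u)=ie^{it}\big(\chi(x)x+\phi(x)\tanh y\big).
\]
These coefficients satisfy the hypotheses of \cite[Theorem 2.4]{fzz} with $\tau=\pi$, but no random variable satisfies \eqref{xi}.
\end{thm}

\begin{proof}
As a real matrix, $A$ has eigenvalues $1\pm i$. The functions $B_0$ and $F$ are smooth, and $F$ and $\nabla_uF$ are bounded. Replacing $t$ by $t+\pi$ changes the signs of $e^{it}$, $\cos t$, $x$ and $y$, so Condition (P) holds. In the coordinates $(y,x)$, equation \eqref{sde} becomes
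\[
dy=-y\,dt+\cos t\,dW,\qquad \dot x=-(1-\chi(x))x+\phi(x)\tanh y,
\]
which satisfies \eqref{inward}. If \eqref{xi} had a solution, then by \eqref{per} this system would have a solution with
\begin{equation}\label{flip}
(y,x)(t+\pi,\omega)=-(y,x)(t,\theta_\pi\omega).
\end{equation}
So Lemma \ref{pert} applies with $T=2\pi$.

Suppose that $|x|\equiv1$. Then $x$ is constant in time. So $x(0)$ is $\theta_{2\pi}$-invariant, and by ergodicity it equals a non-random $c\in\{-1,1\}$. Now \eqref{flip} gives $c=-c$, a contradiction.

Suppose that $|x|<1$, and put $H(x)=\int_0^xdv/\phi(v)$. Then $\frac{d}{dt}H(x)=\tanh y$. Take a smooth $h\geq0$, not identically zero and supported in $[0,1]$, and let $\Delta=H(\tilde x)-H(x)$. For every $n\geq1$,
\[
\Delta(nT)-\Delta(-nT)=\int_0^1\big(\tanh(y+h)-\tanh y\big)\,dt>0 .
\]
The right side does not depend on $n$, while the left side tends to $0$ in probability. This is again a contradiction.
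\end{proof}

This example has solutions of period $2\pi$, with $x\equiv\pm1$. To exclude all periods, and to cover stationary solutions, we replace the interval by a disc on which the plane's rigid motions act.

\begin{thm}\label{ex2}
Write $u=(y,x)\in\R\times\C=\R^3$. Let $A=I$, $B_0=(1,0,0)^{\mathsf T}$ and
\[
F(y,x)=\big(0,\ \chi(x)(1+i\tanh y)x+V(x)\big),\qquad V(x)=\phi(x)\Big(1-\frac{2x\re x}{1+|x|^4}\Big).
\]
Then $F$ is smooth and bounded together with all its derivatives, and \eqref{xi} has no solution for any $\tau>0$. In particular, there is no stationary solution on $\Omega$.
\end{thm}

\begin{proof}
The bounds on $F$ hold because $F$ vanishes for $|x|\geq 2$ and $\tanh$ is bounded with all its derivatives. The equation has the form \eqref{tri}, with $b=1$ and
\[
f(y,x)=-(1-\chi(x))x+i\chi(x)(\tanh y)x+V(x),
\]
and \eqref{inward} holds. Suppose that \eqref{xi} has a solution, and apply Lemma \ref{pert} with $T=\tau$.

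\smallskip
{\it Step 1: a linear equation.} Put $H(x)=x/\phi(x)$ for $|x|<1$, and $H(x)=x$ otherwise. For $|x|<1$,
\[
DH(x)v=\frac1{\phi(x)}\Big(v+\frac{2x\re(\bar xv)}{(1-|x|^2)^2}\Big),\qquad
\re(\bar xV(x))=\phi(x)\,\frac{(1-|x|^2)^2\re x}{1+|x|^4}.
\]
Hence $DH(x)(ix)=iH(x)$ and $DH(x)V(x)=1$. So, with $a=\tanh y$, the process $w=H(x)$ satisfies
\begin{equation}\label{w}
\dot w=iaw+c .
\end{equation}
Here $c=1$ in the case $|x|<1$, while $c=0$ and $|w|\equiv1$ in the case $|x|\equiv1$. In neither case can $w$ vanish identically.

\smallskip
{\it Step 2: $w$ vanishes identically.} Fix $s\in\R$ and $\delta>0$. Take a smooth $h$ that is positive in the interior of $J=[s,s+\delta]$ and zero elsewhere. Put $\tilde a=\tanh(y+h)$ and $\Delta=H(\tilde x)-w$. The process $H(\tilde x)$ satisfies \eqref{w} with $\tilde a$ in place of $a$ and the same $c$, so
\[
\dot\Delta=i\tilde a\Delta+i(\tilde a-a)w .
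\]
Outside $J$ we have $\tilde a=a$, so $|\Delta|$ is constant on $(-\infty,s]$ and on $[s+\delta,\infty)$. Since $\Delta(n\tau)\to0$ in probability as $n\to\pm\infty$, it follows that $\Delta(s)=\Delta(s+\delta)=0$ almost surely. Variation of constants now gives
\[
\int_J(\tilde a-a)(t)\,e^{-i\int_s^t\tilde a(r)\,dr}\,w(t)\,dt=0 .
\]
The weight $\tilde a-a$ is positive in the interior of $J$, and $|\tilde a|\leq1$. Therefore, almost surely,
\[
|w(s)|\leq\sup_{t\in J}\big|e^{-i\int_s^t\tilde a(r)\,dr}w(t)-w(s)\big|\leq\sup_{t\in J}|w(t)-w(s)|+\delta|w(s)| .
\]
Letting $\delta\to0$ along a sequence gives $w(s)=0$ almost surely. This holds for all rational $s$, so $w\equiv0$ by continuity, contradicting Step 1.
\end{proof}

\begin{rmk}\label{append}
Theorem \ref{ex1} disproves Theorem 2.4 of \cite{fzz}. Theorem \ref{ex2} disproves both that theorem and its stationary version, Theorem 2.6. One may append uncoupled coordinates $\dot v=\pm v$, since a solution of \eqref{xi} for the larger system projects to one for the smaller. So requiring both a stable and an unstable subspace does not help. Together with Theorem \ref{main}(iii), this also shows that the statement of \cite[Theorem 2.4]{fzz} holds in dimension $d$ if and only if $d=1$. Our examples have degenerate noise, as \cite{fzz} allows. We do not decide what happens under an additional ellipticity assumption.
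\end{rmk}

We finish the section by locating a gap in the published proof. Let $\mu_+$ and $-\mu_-$ be the positive and negative real parts of eigenvalues of $A$ closest to zero. Let $C$ be such that $|G(\pm t)|\leq Ce^{-\mu_\pm t/2}$ for $t>0$. Put $\beta=\frac12\min(\mu_+,\mu_-)$ and $L=\|\nabla_uF\|_\infty$. Step 3 of the proof of \cite[Theorem 2.4]{fzz} bounds the second moments of Malliavin derivatives on $I=[r-2\tau,r+2\tau]$ by a solution of
\begin{equation}\label{alpha}
\alpha(t)=c_1\int_Ie^{-\beta|t-s|}\alpha(s)\,ds+c_2,\qquad c_1=10C^2L^2\sum_\pm\frac1{\mu_\pm(1-e^{-\mu_\pm\tau/2})}.
\end{equation}
The constant $c_2$ is positive unless $L=0$ or $B_0=0$. An upper bound for a second moment must be non-negative, and this is not verified for $\alpha$. It is in fact a smallness assumption on $L$.

\begin{prop}
If $c_2>0$ and \eqref{alpha} has a non-negative solution on $I$, then $\kappa L<1$.
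\end{prop}

\begin{proof}
Let $m=\inf_I\alpha\geq c_2$. For $t\in I$ we have $\int_Ie^{-\beta|t-s|}ds\geq(1-e^{-\beta\tau})/\beta$. Also $c_1\geq5C^2L^2/\big(\beta(1-e^{-\beta\tau})\big)$. Hence $m\geq5C^2L^2\beta^{-2}m+c_2$, which forces $CL/\beta<1/\sqrt5$. Since $\kappa\leq2C/\beta$, we get $\kappa L<2/\sqrt5<1$.
\end{proof}

So when noise is present, Theorem \ref{main}(iii) gives the full conclusion of \cite[Theorem 2.4]{fzz} in every case in which the bound used in its proof exists.

\section{Unbounded Nonlinearities}

Theorems 3.1 and 3.2 of \cite{fzz} take $A$ symmetric and replace the boundedness of $F$ by one-sided quadratic bounds, called Condition (M). As printed, the last inequality of that condition has a positive left side and a negative right side. The entry $\mu_m+L_4^*$ in its minimum is evidently meant to be $-(\mu_m+L_4^*)$. With this correction every bounded $F$ satisfies the condition, since the constants $L_i$ can then be taken arbitrarily small. So Theorem \ref{ex2}, with the coordinate $\dot v=v$ appended, disproves these two theorems as well.

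Our positive results do extend to this setting. Let $A$ be symmetric and write $z^\pm=P^\pm z$. If $P^+$ or $P^-$ is zero, the corresponding $\mu_\pm$ may be any positive number.

\medskip\noindent
{\bf Condition (M$'$)} {\it There are constants $L_1,\dots,L_4\geq0$ and, for almost every $\omega$, a finite $K(\omega)\geq0$ such that for all $t$ and $z$,
\begin{align*}
\langle z^+,F(t,z+Y_1(t))\rangle&\leq L_1|z^+|^2+L_2|z^-|^2+K,\\
-\langle z^-,F(t,z+Y_1(t))\rangle&\leq L_3|z^+|^2+L_4|z^-|^2+K.
\end{align*}
Moreover $p:=\mu_+-L_1>0$, $q:=\mu_--L_4>0$ and $L_2L_3<pq$.}

\medskip
The corrected Condition (M) implies (M$'$). Indeed, it gives $L_2L_3\leq\frac12(p^*+q^*)\min(p^*,q^*)\leq p^*q^*$, where $0<p^*=\mu_+-2L_1<p$ and $0<q^*=\mu_--2L_4<q$.

\begin{thm}
Let $A$ be symmetric and hyperbolic, and assume Conditions (P) and (M$'$). Then conclusions (i) and (ii) of Theorem \ref{main} hold, with \eqref{ie} satisfied almost surely for all $t$ and its $ds$-integral understood as improper.
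\end{thm}

\begin{proof}
Fix $\omega$ for which the inequalities hold, and let $g=Y_1(\omega)$. The bounded map $F_N=F/\max(1,|F|/N)$ satisfies the same inequalities. Step 1 of the proof of Theorem \ref{main} gives a bounded solution $z_N$ of \eqref{ode} with $F_N$ in place of $F$. With $m_\pm=\sup_t|z_N^\pm(t)|^2$, we have
\[
\tfrac12\tfrac d{dt}|z_N^+|^2\leq-p|z_N^+|^2+L_2m_-+K,\qquad
\tfrac12\tfrac d{dt}|z_N^-|^2\geq q|z_N^-|^2-L_3m_+-K .
\]
Integrate the first inequality from $-\infty$ with the factor $e^{2pt}$, and the second up to $+\infty$ with the factor $e^{-2qt}$. This gives
\[
pm_+\leq L_2m_-+K,\qquad qm_-\leq L_3m_++K .
\]
Since $L_2L_3<pq$, the functions $z_N$ are bounded uniformly in $N$. So on each bounded interval they solve \eqref{ode} itself for large $N$. By the Arzel\`a--Ascoli theorem, a subsequence converges to a bounded solution of \eqref{ode} on $\R$.

Thus the events $\{Y_1\in\X_R\}$, $R=1,2,\dots$, cover almost all of $\Omega$. They are $\theta_\tau$-invariant by \eqref{y1} and \eqref{equi}, so one of them has probability one. On that event, Steps 2--4 of the proof of Theorem \ref{main} apply with this value of $R$.
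\end{proof}

\end{document}
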